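\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\fo}{\mathfrak o}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Factorisation of paraunitary matrices]{Hecke modifications and the factorisation of paraunitary matrices in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma_n$ be the group of $n\times n$ matrices of Laurent polynomials in $z,w$ which are unitary on the torus. We prove that $\Gamma_2$ is not generated, even as a normal subgroup, by matrices of bounded degree in $z$: the quotient maps onto a free group of rank $2^{\aleph_0}$. Thus two--channel orthogonal filter banks in two dimensions have no complete cascade structure with blocks of bounded degree. For every $n$ we show that each element of $\Gamma_n$ is a product of matrices which have degree at most three in one or the other variable.
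\end{abstract}

\maketitle

\section{Introduction}

This paper proves two theorems on the {\it factorisation problem} for paraunitary matrices. The first shows that in two variables no family of building blocks of bounded degree suffices. The second gives a family which does.

A square matrix of complex Laurent polynomials is {\it paraunitary} if it is unitary whenever all the variables have modulus one. These are the polyphase matrices of orthogonal filter banks with finite impulse response, the size being the number of channels. In one variable every such matrix is a product of constant unitary matrices and of the {\it delays} $\diag(z,1,\dots,1)^{\pm1}$ (cf.\ \cite{V}, \cite{PS}). A product of this kind is called a cascade, and a family of blocks is {\it complete} if it generates all paraunitary matrices. The problem is to find a complete family in two variables (cf.\ \cite{KV}, \cite{ZDK}).

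Liu and Vaidyanathan \cite{LV} showed that constants and delays account for the matrices of degree one in one of the variables. Venkataraman and Levy \cite{VL} and Park \cite{P} gave matrices of small degree which do not factor in this way. The question arose again in quantum signal processing with one qubit, where a decomposition conjectured by Rossi and Chuang \cite{RC} was disproved by N\'emeth et al.\ \cite{N}. These examples exclude one particular list of blocks. As far as we know, it has remained open whether a list of blocks of higher, but bounded, degree can be complete. The difficulty is that a long product may cancel heavily. For this reason results on factorisations in which the degrees add, such as those of Basu and Fettweis \cite{BF}, do not decide the matter.

Let $\Gamma_n$ be the group of $n\times n$ paraunitary matrices in $z,w$. Write $\deg_zU$ for the difference between the highest and the lowest exponent of $z$ in $U$, and define $\deg_wU$ likewise. Our first theorem answers the question in the negative.

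\begin{theorem}[Theorem \ref{free}]\label{A}
For every $d\geq1$ there is a homomorphism $\Phi_d$ from $\Gamma_2$ to a free group of rank $2^{\aleph_0}$ such that:
\begin{enumerate}
\item $\Phi_d(U)=1$ whenever $\deg_zU\leq d$, whatever $\deg_wU$ may be;
\item $\Phi_d$ is surjective, already on the subgroup of matrices with real coefficients and determinant $1$.
\end{enumerate}
\end{theorem}

The same then holds in any larger number of variables, and for the low--pass filter alone (Corollary \ref{filters}). The situation changes if the variable of small degree may depend on the block.

\begin{theorem}[Theorem \ref{cascade}]\label{B}
Let $n\geq2$. Every $U\in\Gamma_n$ is a product
\[
U=P_1\cdots P_r\,Q_1\cdots Q_s
\]
of elements of $\Gamma_n$ with $\deg_zP_i\leq3$ and $\deg_wQ_j\leq3$.
\end{theorem}

For $n=2$, Theorem \ref{A} shows that neither kind of block can be omitted, and that the remaining degree cannot be bounded in either kind.

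Both proofs are geometric. Over the field $\C(w)$ the one--variable theory writes $U$ as a cascade in $z$. This cascade is a path in a Bruhat--Tits building. To each vertex of the path we attach a vector bundle on the surface $\PP^1\times\C^*$, and consecutive bundles differ by a Hecke modification along $z=0$ and $z=\infty$. The bundles at the two ends are trivial, but those in between may be unstable on some fibres $w=a$. For $n=2$ the building is a tree, so a vertex lying between the two ends cannot be avoided by taking a longer cascade. This gives Theorem \ref{A}. For Theorem \ref{B} we replace the cascade by one which is close to it at $w=0$ and whose bundles are at most minimally unstable on every fibre. The error is then absorbed by modifications in the other variable.

Obtaining free quotients of matrix groups from the action on a tree is an old idea. We follow Serre \cite{S}; see Grunewald, Mennicke and Vaserstein \cite{GMV} and Krsti\'c and McCool \cite{KM} for $SL_2$ over polynomial rings, and Bachmuth and Mochizuki \cite{BM} for related results over Laurent rings. In the unitary case a single tree is enough because the lattice at $z=0$ determines the one at $z=\infty$. The step by step removal of instability by modifications is in the spirit of Langton \cite{L}.

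The paper is arranged as follows. Section 2 constructs the bundles, and Section 3 proves the approximation theorem which we need in one variable. Section 4 contains the proof of Theorem \ref{A}, and Section 5 that of Theorem \ref{B}.

\subsection{Notations and Conventions}
{\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\begin{enumerate}
\item We fix $n\geq2$ and put $K=\C(z,w)$, $F=\C(w)$ and $S=\C[w^{\pm1}]$. The involution $f\mapsto\bar f$ of $K$ conjugates the coefficients and inverts $z$ and $w$. For a matrix $A$ we put $A^*=\bar A^{\,t}$.

\item For a subring $B\subset K$ stable under the involution, $U_n(B)$ is the group of $A\in M_n(B)$ with $A^*A=1$, and $SU_n(B)$ is its subgroup of determinant $1$. We write
\[
\Gamma=\Gamma_n=U_n(\C[z^{\pm1},w^{\pm1}]),\qquad \cG=U_n(F[z^{\pm1}]),\qquad D=\diag(z,1,\dots,1).
\]

\item $\Delta$ is the punctured disc $0<|a|<1$. For $|a|<1$, $\fo_a\subset F$ is the local ring of the point $w=a$, and {\it close at $a$} refers to the topology of its valuation $\ord_a$. We put
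\[
G_a=GL_n(\fo_a[z^{\pm1}]),\qquad b_a=\frac{w-a}{1-\bar aw}.
\]
Note that $\bar b_ab_a=1$.

\item $\Lambda_0,\Lambda_\infty\subset K=F(z)$ are the local rings of $z=0$ and $z=\infty$. A {\it lattice} is a free $\Lambda_0$--submodule of $K^n$ of rank $n$, and $L_0=\Lambda_0^n$. Two lattices are {\it adjacent} if one has colength one in the other.

\item The symbols $D'$, $L_0'$, $E'$, $\nu'_a$ denote the objects obtained by interchanging $z$ and $w$, and we then speak of {\it $w$--lattices}. Every statement about lattices has its counterpart for $w$--lattices.
\end{enumerate}}

\section{Lattices and their bundles}

\subsection{Cascades over a function field}

We first recall the one--variable theory in the form we need.

\begin{lemma}\label{one}
\begin{enumerate}
\item The lattices adjacent to $L_0$ are the $VD^{\pm1}L_0$ with $V\in SU_n(F)$.
\item Every lattice of colength $r$ in $L_0$ is $V_0DV_1D\cdots V_{r-1}DL_0$ with $V_i\in SU_n(F)$. In particular, $\cG$ is transitive on lattices.
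\item The stabiliser of $L_0$ in $\cG$ is $U_n(F)$.
\end{enumerate}
Hence every element of $\cG$ is $z^mV_0DV_1\cdots DV_r$ with $V_0,\dots,V_{r-1}\in SU_n(F)$ and $V_r\in U_n(F)$.
\end{lemma}

\begin{proof}
For $0\neq v\in F^n$ the function $v^*v$ is nonzero and is nonnegative on the unit circle. By the Fej\'er--Riesz theorem it equals $\bar ff$ for some $f\in F$. So the Gram--Schmidt process works in $F^n$, and $SU_n(F)$ is transitive on lines and on hyperplanes. The lattices adjacent to $L_0$ correspond to the hyperplanes of $L_0/zL_0$ and the lines of $z^{-1}L_0/L_0$. This gives (1). Part (2) follows by induction on $r$, since $z\in\cG$ and some power of $z$ moves any lattice into $L_0$. If $\beta\in\cG$ fixes $L_0$, then both $\beta$ and $\beta^{-1}=\beta^*$ have entries in $F[z]$, so $\beta$ does not involve $z$.
\end{proof}

\begin{remark}\label{onevar}
The same proof, with $(\C,w)$ in place of $(F,z)$, gives the following.
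\begin{enumerate}
\item For $V\in GL_n(F)$ there is $t\in U_n(S)$ with $VL_0'=tL_0'$. If $\det V=1$, then $\det t$ is constant and we may take $t\in SU_n(S)$.
\item Let $B_k$ be the set of $u\in SU_n(S)$ such that $w^ku$ is a polynomial in $w$. For $u\in B_k$ we have $w^ku=C_0D'C_1\cdots D'C_{kn}$ with constant matrices $C_i\in SU(n)$.
\end{enumerate}
Note that $B_k\subset B_{k+1}$ and $B_kB_l\subset B_{k+l}$.
\end{remark}

\begin{lemma}\label{member}
If $\beta\in\cG$ lies in $G_a$ for all $a\in\Delta$, then $\beta\in\Gamma$.
\end{lemma}

\begin{proof}
The coefficients of $\beta$ have no poles in $\Delta$. They have none in $1<|w|<\infty$, because $\beta=(\beta^{-1})^*$. Elements of $U_n(F)$ are bounded on the unit circle, so by Lemma \ref{one} there are no poles on the circle either.
\end{proof}

\subsection{Jumping numbers}

Let $Y=\PP^1\times\C^*$, with coordinates $(z,w)$. For $g\in GL_n(K)$ let $E(g)$ be the subsheaf of the constant sheaf $K^n$ on $Y$ whose sections are regular on $\C^*\times\C^*$, lie in $g\Lambda_0^n$ along $z=0$, and lie in $g\Lambda_\infty^n$ along $z=\infty$. It is coherent and is defined by conditions in codimension one. So it is reflexive, and hence locally free since $Y$ is a smooth surface (\cite[\S1]{H}).

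We only use matrices $g$ for which the orders of $\det g$ at $z=0$ and $z=\infty$ add up to zero. They form a group which contains $U_n(K)$ and $GL_n(F[z^{\pm1}])$. For such $g$, the bundle $E(g)$ has degree zero on each fibre $w=a$.

\begin{definition}
The {\it jumping number} of $g$ at $a\in\Delta$ is
\[
\nu_a(g)=h^0\bigl(\PP^1,E(g)|_{w=a}(-1)\bigr).
\]
It is the sum of the positive terms in the splitting type of $E(g)|_{w=a}$.
\end{definition}

If $k\in U_n(K)$ fixes $L_0$, then $k=(k^{-1})^*$ also fixes $\Lambda_\infty^n$. Thus for {\it unitary} $g$ the bundle $E(g)$ depends only on the lattice $L=gL_0$, and we write $\nu_a(L)=\nu_a(g)$. By Lemma \ref{one} this defines $\nu_a(L)$ for every lattice.

\begin{lemma}\label{basic}
Let $a\in\Delta$ and $\beta\in GL_n(F[z^{\pm1}])$.
\begin{enumerate}
\item We have $\nu_a(\gamma gV)=\nu_a(g)$ for $\gamma\in G_a$ and $V\in GL_n(F)$.
\item We have $\nu_a(\beta)=0$ if and only if $\beta\in G_a\cdot GL_n(F)$.
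\item Let $A_0,\dots,A_r\in GL_n(F)$. If each $V_i\in GL_n(F)$ is sufficiently close to $A_i$ at $a$, then
\[
\beta V_0DV_1\cdots DV_j\in G_a\cdot\beta A_0DA_1\cdots DA_j\qquad(0\leq j\leq r).
\]
\end{enumerate}
In particular, $\nu_a(\gamma L)=\nu_a(L)$ for $\gamma\in\Gamma$, and each lattice $L$ has $\nu_a(L)=0$ for all but finitely many $a$.
\end{lemma}

\begin{proof}
We have $E(gV)=E(g)$, and $\gamma$ is an isomorphism $E(g)\to E(\gamma g)$ over $\PP^1\times\Spec\fo_a$. This gives (1) and one half of (2).

If $\nu_a(\beta)=0$, then $E(\beta)|_{w=a}$ is trivial. Its $H^1$ vanishes, so a basis of its sections lifts to a trivialisation over $\PP^1\times\Spec\fo_a$. The matrix $\gamma$ of these sections lies in $G_a$ and defines the same modules as $\beta$ along $z=0$ and $z=\infty$. So $\gamma^{-1}\beta$ has entries in $F[z^{\pm1}]\cap\Lambda_0\cap\Lambda_\infty=F$.

In (3), call the two products $x$ and $y$. Then $xy^{-1}$ and $yx^{-1}$ have bounded degree in $z$ and tend to $1$ coefficientwise as the $V_i$ tend to the $A_i$. Hence eventually $xy^{-1}\in G_a$. For the last assertion, note that an element of $\cG$ lies in $G_a$ for all but finitely many $a$.
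\end{proof}

\begin{example}\label{tent}
Let $n=2$ and $\pi=w-a$, and put
\[
A=\begin{pmatrix}1&\pi^{-1}\\0&1\end{pmatrix},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
For $j\geq0$ the bundle $E(AD^j)$ has the frame $(e_1+\pi e_2,\,z^je_2)$ on $z\neq\infty$ and the frame $(z^je_1,\,e_2)$ on $z\neq0$. On the fibre $\pi=0$ it is therefore $\cO(j)\oplus\cO(-j)$, so $\nu_a(AD^j)=j$.

Since $DJD=zJ$, we have $AD^jJD^i=z^iAD^{j-i}J$ for $0\leq i\leq j$. Hence in the word
\[
A\,D^j\,J\,D^j\,(AJ)^{-1}=z^j
\]
the jumping numbers at $a$ after the successive letters $D$ are
\[
1,2,\dots,j-1,j,j-1,\dots,1,0.
\]
\end{example}

\subsection{Hecke modifications}

Let $E=E(g)$ and $V\in GL_n(F)$. The matrix $g$ identifies the generic fibres of $E|_{z=0}$ and of $E|_{z=\infty}$ with $F^n$. The hyperplane $V\langle e_2,\dots,e_n\rangle$ extends to a subbundle $P$ of $E|_{z=0}$, and the line $V\langle e_1\rangle$ extends to a subbundle $\ell$ of $E|_{z=\infty}$. Then $E(gVD)$ is the sheaf of sections of $E$ which lie in $P$ along $z=0$, and which may have a simple pole along $z=\infty$ in the direction $\ell$.

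Both modifications have cokernels which are line bundles on sections of $Y\to\C^*$. These are flat over $\C^*$, so the same description holds on each fibre. Writing $\cE=E|_{w=a}$, we obtain
\begin{equation}\label{count}
\begin{aligned}
\nu_a(g)&=\dim\{s\in H^0(\cE): s(\infty)=0\},\\
\nu_a(gVD)&=\dim\{s\in H^0(\cE): s(0)\in P(a),\ s(\infty)\in\ell(a)\}.
\end{aligned}
\end{equation}
Put
\[
N_0=\{s(0): s\in H^0(\cE),\ s(\infty)=0\},\qquad N_\infty=\{s(\infty): s\in H^0(\cE)\}.
\]

\begin{lemma}\label{hecke}
\begin{enumerate}
\item We have $|\nu_a(gVD)-\nu_a(g)|\leq1$. Thus the jumping numbers of adjacent lattices differ by at most one.
\item Suppose that $\nu_a(g)>0$. Then $N_0\neq0$, and $N_\infty$ is a proper subspace of the fibre. If $N_0\not\subset P(a)$ and $\ell(a)\not\subset N_\infty$, then $\nu_a(gVD)=\nu_a(g)-1$. These two conditions hold for some $V\in SL_n(F)$.
\end{enumerate}
\end{lemma}

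\begin{proof}
To pass from the first space in \eqref{count} to the second we relax one linear condition and impose another. This gives (1).

In (2) the bundle $\cE$ has degree zero and is not trivial, so it has a positive and a negative summand. This gives the assertions on $N_0$ and $N_\infty$. If $\ell(a)\not\subset N_\infty$, then $s(\infty)\in\ell(a)$ forces $s(\infty)=0$. If also $N_0\not\subset P(a)$, then $s(0)\in P(a)$ is a nontrivial condition on these sections.

Finally, choose $P(a)$ and $\ell(a)$ as required and lift $P(a)$ to a subbundle $P$. The lifts of $\ell(a)$ span $F^n$, so one of them is generically complementary to $P$. Such a pair comes from some $V\in SL_n(F)$.
\end{proof}

\section{Approximation in one variable}

The results of this section are a form of strong approximation. The argument for the first is close to the usual proof that polynomial loops are dense in a loop group (cf.\ \cite[\S3.5]{PS}).

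\begin{lemma}\label{congr}
Let $f\in\C[w]$ have all its roots in $\Delta$, and let $G=SL_n(\C[w]/(f))$. Then each point of $G$ lies in the interior of the image of $B_k$ for all large $k$. In particular, $SU_n(S)\to G$ is onto. If $f\in\R[w]$, then $SU_n(\R[w^{\pm1}])\to SL_n(\R[w]/(f))$ is onto.
\end{lemma}

\begin{proof}
We view $G$ as a real Lie group. It is generated by elementary matrices, and hence is connected. Let $\mathfrak h\subset\operatorname{Lie}G$ be the real span of the images of the matrices $uXu^{-1}$, with $u\in U_n(S)$ and $X\in\mathfrak{su}(n)$. It is invariant under conjugation by the one--parameter groups $u\exp(tX)u^{-1}$, so it is a subalgebra.

Taking $u$ diagonal, we see that $\mathfrak h$ contains the image of $p\,e_{ij}-\bar p\,e_{ji}$ for all $p\in S$ and $i\neq j$; here the $e_{ij}$ are the matrix units. The elements $f$ and $\bar f$ are coprime in $S$, so the residues of $p$ and of $\bar p$ modulo $f$ can be prescribed independently. Hence $\mathfrak h$ contains all the $p\,e_{ij}$, and so $\mathfrak h=\operatorname{Lie}G$.

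Choose matrices $u_iX_iu_i^{-1}$ whose images form a basis. The products $\prod_iu_i\exp(t_iX_i)u_i^{-1}$ all lie in one $B_{k_0}$. By the inverse function theorem their images cover a symmetric open neighbourhood $W$ of $1$. The open sets $W^j$ exhaust $G$, and $W^j$ lies in the image of $B_{jk_0}$.

In the real case the proof is the same, with $u$ real and $X\in\mathfrak{so}(n)$.
\end{proof}

\begin{proposition}\label{approx}
Let $\Sigma\subset\Delta$ be finite, and let $A_a\in SL_n(F)$ be given for each $a\in\Sigma$.
\begin{enumerate}
\item There is $V\in SU_n(F)$ which is arbitrarily close to $A_a$ at each $a\in\Sigma$ and lies in $SL_n(\fo_a)$ for all $a\in\Delta-\Sigma$.
\item If the points of $\Sigma$ and the coefficients of the $A_a$ are real, then we may take $V\in SU_n(\R(w))$.
\item If the condition on $\Delta-\Sigma$ is dropped, then $\Sigma$ may contain the point $0$.
\end{enumerate}
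\end{proposition}

\begin{proof}
The elements of $SU_n(F)$ without poles in $\Delta-\Sigma$ form a group. Embed it diagonally in $\prod_{a\in\Sigma}SL_n(F)$, each factor having the topology at $a$, and let $H$ be its closure. By Lemma \ref{congr}, $H$ contains $\prod_aSL_n(\fo_a)$.

If $\sum m_i=0$, the matrix $T=\diag(b_a^{m_1},\dots,b_a^{m_n})$ is unitary and lies in $SL_n(\fo_c)$ for all $c\in\Delta-\{a\}$. So $H$ contains the element which is $T$ in the factor $a$ and $1$ in the others. By the theory of elementary divisors, $H$ is the whole product. This proves (1), and the same argument proves (2).

For (3), choose $c\in\Delta-\Sigma$ and apply (1) with the coordinate $b_c$ in place of $w$.
\end{proof}

\section{Free quotients for two channels}

In this section $n=2$. The homothety classes of lattices are the vertices of a tree $\mathcal T$, whose edges come from pairs of adjacent lattices (\cite[Ch.\ II, \S1]{S}). Since the scalar $z$ lies in $\Gamma$, the numbers $\nu_a$ are $\Gamma$--invariant functions on the vertices.

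\begin{theorem}\label{free}
Let $d\geq1$, and let $\mathbb F$ be the free group on generators $x_s$, where $s$ is real and $0<s<\frac14$. There is a homomorphism $\Phi_d:\Gamma_2\to\mathbb F$ which is trivial on all $U$ with $\deg_zU\leq d$, and which maps $SU_2(\R[z^{\pm1},w^{\pm1}])$ onto $\mathbb F$.
\end{theorem}

\begin{proof}
{\it Construction.} Put $c=\frac34$ and $\hat s=s+\frac14$. For a vertex $L$ let
\[
Z(L)=\{a\in(0,\tfrac12):\nu_a(L)>0\}.
\]
Give the oriented edge $(L,M)$ the label $x_s$, and its reverse the label $x_s^{-1}$, if
\[
Z(L)=\{s\},\qquad Z(M)=\{\hat s\},\qquad \nu_c(L)>d,\qquad \nu_c(M)>d.
\]
Give all other oriented edges the label $1$. Since $s<\frac14<\hat s$, no edge receives two labels. The labelling is $\Gamma$--invariant.

Let $\Phi_d(U)$ be the product of the labels along a path from $L_0$ to $UL_0$. This does not depend on the path, because $\mathcal T$ is a tree. A path from $L_0$ to $U_1L_0$, followed by the $U_1$--translate of a path from $L_0$ to $U_2L_0$, ends at $U_1U_2L_0$. So $\Phi_d$ is a homomorphism.

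\smallskip
{\it Matrices of small degree.} Let $\deg_zU\leq d$. Multiplying by a power of $z$, we may assume that the exponents of $z$ in $U$ lie in $[0,d]$. Those in $U^{-1}=U^*$ then lie in $[-d,0]$, so
\[
z^dL_0\subset UL_0\subset L_0.
\]
Hence $L_0$ and $UL_0$ are joined in $\mathcal T$ by a path of length at most $d$. By Lemma \ref{hecke}(1) we have $\nu_c\leq d$ along this path, so $\Phi_d(U)=1$.

\smallskip
{\it Surjectivity.} Fix $s$ and put $j=d+2$. For each $a\in\{c,s,\hat s\}$ we write down a word
\[
A_{a,0}\,D\,A_{a,1}\cdots D\,A_{a,2j},\qquad A_{a,i}\in SL_2(\R(w)).
\]
Let $A$ be the matrix of Example \ref{tent} for the point in question. The three words, with letters $A_{a,i}=1$ omitted, are
\[
\begin{array}{ll}
A\,D^j\,J\,D^j\,(AJ)^{-1}&\text{for }a=c,\\[2pt]
D^{j-1}\,A\,D\,J\,D\,(AJ)^{-1}\,D^{j-1}&\text{for }a=s,\\[2pt]
D^{j}\,A\,D\,J\,D\,(AJ)^{-1}\,D^{j-2}&\text{for }a=\hat s.
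\end{array}
\]
Each has $2j$ letters $D$ and has its value in $G_a$. Consider the jumping number at $a$ after the $i$th letter $D$, as given by Example \ref{tent} and Lemma \ref{basic}(1). In the first word it is $\min(i,2j-i)$. In the second it is $1$ for $i=j$ and $0$ otherwise. In the third it is $1$ for $i=j+1$ and $0$ otherwise.

By Proposition \ref{approx}, choose $V_i\in SU_2(\R(w))$ close to $A_{a,i}$ at each of the three points, and without other poles in $\Delta$. Put
\[
U=V_0DV_1\cdots DV_{2j},\qquad L_i=V_0D\cdots V_{i-1}D\,L_0 .
\]
By Lemma \ref{basic}(3), $U\in G_a$ at the three points, and there the $\nu_a(L_i)$ have the values just listed. At any other point of $\Delta$ all the factors lie in $G_a$, so that $U\in G_a$ and $\nu_a(L_i)=0$. By Lemma \ref{member}, $U\in\Gamma$.

The $L_i$ form a path from $L_0$ to $UL_0$. We have $Z(L_j)=\{s\}$ and $Z(L_{j+1})=\{\hat s\}$, and $Z(L_i)$ is empty for all other $i$. Moreover $\nu_c(L_j)=d+2$ and $\nu_c(L_{j+1})=d+1$. Therefore $\Phi_d(U)=x_s$. The matrix $z^{-j}U$ has the same image, real coefficients and determinant $1$.
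\end{proof}

In polyphase form, a two--band orthonormal low--pass filter is a column $(p,q)^t$ of Laurent polynomials with $\bar pp+\bar qq=1$. We call this a {\it unit column}.

\begin{corollary}\label{filters}
Let $m\geq2$ and $d\geq1$. In the group of $2\times2$ paraunitary matrices in $z_1,\dots,z_m$, let $H_d$ be the normal subgroup generated by those of degree at most $d$ in $z_1$. Then the quotient by $H_d$ maps onto $\mathbb F$. Moreover, there are unit columns with real coefficients which are not the first column of any element of $H_d$.
\end{corollary}

\begin{proof}
Compose $\Phi_d$ with the substitution $(z_1,\dots,z_m)=(z,w,1,\dots,1)$. This gives the first assertion. Two paraunitary matrices with the same first column differ by a factor $\diag(1,\mu)$, where $\mu$ is a monomial, and this factor lies in $H_d$. So the first column of any real $U$ with $\Phi_d(U)\neq1$ is as required.
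\end{proof}

\section{A complete family of blocks}

We return to arbitrary $n\geq2$.

\subsection{Mild lattices}

\begin{definition}
A lattice $L$ is {\it mild} if $\nu_a(L)\leq1$ for all $a\in\Delta$. A {\it mild chain} is a finite sequence of mild lattices in which consecutive terms are adjacent.
\end{definition}

The group $\Gamma$ preserves mild chains, and the lattices in $\Gamma L_0$ are mild. Conversely, one modification suffices to bring a mild lattice into this orbit.

\begin{proposition}\label{return}
Let $\beta\in\cG$, and suppose that $\beta L_0$ is mild. Then there are $W_1\in SU_n(F)$ and $W_2\in U_n(F)$ such that $\beta W_1DW_2\in\Gamma$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the finite set of $a\in\Delta$ with $\beta\notin G_a$. We claim that for each $a\in\Sigma$ there is $A_a\in SL_n(F)$ with $\nu_a(\beta A_aD)=0$. If $\nu_a(\beta)=1$, this is Lemma \ref{hecke}(2). If $\nu_a(\beta)=0$, then Lemma \ref{basic}(2) gives $A\in GL_n(F)$ with $\beta A\in G_a$. Since diagonal matrices commute with $D$, we may take $A_a=A\cdot\diag(\det A^{-1},1,\dots,1)$.

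Approximate the $A_a$ by $W_1$ as in Proposition \ref{approx}(1), and put $\beta_1=\beta W_1D$. Then $\beta_1\in G_a$ for $a\in\Delta-\Sigma$. For $a\in\Sigma$ we have $\nu_a(\beta_1)=0$, so $\beta_1M_a\in G_a$ for some $M_a\in GL_n(F)$. Put
\[
T=\diag\Bigl(\prod_{a\in\Sigma}b_a^{\,\ord_a\det M_a},1,\dots,1\Bigr)\in U_n(F).
\]
Then $\det(T^{-1}M_a)$ is a unit at $a$. After multiplying $M_a$ on the right by an element of $GL_n(\fo_a)$, we have $T^{-1}M_a\in SL_n(F)$. Approximate these matrices by $V$ as in Proposition \ref{approx}(1), and put $W_2=TV$. Then $\beta_1W_2\in G_a$ for all $a\in\Delta$, and Lemma \ref{member} applies.
\end{proof}

\begin{corollary}\label{chain}
Let $\gamma,\delta\in\Gamma$. If $\gamma L_0$ and $\delta L_0$ are joined by a mild chain, then $\gamma^{-1}\delta$ is a product of elements of $\Gamma$ with $\deg_z\leq3$.
\end{corollary}

\begin{proof}
By Proposition \ref{return}, each term of the chain is adjacent to a lattice in $\Gamma L_0$. So there are $\gamma=\gamma_0,\gamma_1,\dots,\gamma_r=\delta$ in $\Gamma$ such that $\gamma_iL_0$ and $\gamma_{i+1}L_0$ are at most three adjacencies apart. By Lemma \ref{one}, parts (1) and (3), $\gamma_i^{-1}\gamma_{i+1}$ is a product of elements of $U_n(F)$ and at most three factors $D^{\pm1}$.
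\end{proof}

\subsection{Modifications in the second variable}

The group $\cG$ also acts on $w$--lattices. It contains $D'$ and the constant unitary matrices.

\begin{lemma}\label{generic}
Let $g\in\cG$, and suppose that $gL_0'$ is mild. Then for almost all $(C_0,\dots,C_m)\in SU(n)^{m+1}$, with respect to Haar measure, the $w$--lattices
\[
g\,C_0D'\cdots C_{i-1}D'\,L_0'\qquad(0\leq i\leq m)
\]
form a mild chain.
\end{lemma}

\begin{proof}
In $\C^*\times\C^*$, the poles of an element of $\cG$ and of its inverse lie on finitely many lines $w=\text{const}$. So the columns of $g$ form a frame of $E'(g)$ near the whole of the curves $w=0$ and $w=\infty$. The same holds for each of the matrices $gC_0D'\cdots C_{i-1}D'$.

The restrictions of the corresponding bundles to the lines $z=a$ are therefore given by transition matrices which depend regularly on $a$ and on the $C_i$. By semicontinuity, the condition $\nu'_a\geq2$ defines a closed subset of $\Delta\times SU(n)^{m+1}$ for each $i$. Hence the set of tuples for which the conclusion fails is $\sigma$--compact, and in particular measurable.

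By Fubini's theorem and induction, it now suffices to show that $gCD'L_0'$ is mild for almost all $C\in SU(n)$. By Lemma \ref{hecke}(1), only the finitely many $a$ with $\nu'_a(g)=1$ matter. At such a point we have, in the frame $g$,
\[
P(a)=(Ce_1)^\perp,\qquad \ell(a)=\C\cdot Ce_1 .
\]
By Lemma \ref{hecke}(2), $\nu'_a(gCD')=0$ unless $Ce_1$ lies in one of the two proper subspaces $N_0^\perp$ and $N_\infty$ of $\C^n$.
\end{proof}

\begin{proposition}\label{connect}
Let $\beta\in\cG$ and $t\in SU_n(S)$, and suppose that $\beta L_0'$ and $\beta tL_0'$ are mild. Then there is $v\in SU_n(S)$ such that $\beta v\beta^{-1}\in\Gamma$, and such that $\beta L_0'$ and $\beta vtL_0'$ are joined by a mild chain.
\end{proposition}

\begin{proof}
Choose $f\in\C[w]$ with all its roots in $\Delta$, vanishing to high order at the poles of $\beta$ and $\beta^{-1}$ in $\Delta$. By Lemma \ref{member}, we then have $\beta v\beta^{-1}\in\Gamma$ for every $v\in SU_n(S)$ with $v\equiv1\bmod f$.

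Let $G=SL_n(\C[w]/(f))$. For $m=kn$ consider the map
\[
\Psi:SU(n)^{m+1}\to SU_n(S),\qquad \Psi(C_0,\dots,C_m)=w^{-k}\,C_0D'C_1\cdots D'C_m ,
\]
and let $\psi:SU(n)^{m+1}\to G$ be its reduction modulo $f$. By Remark \ref{onevar}(2) and Lemma \ref{congr}, we can fix $k$ so that $1$ and $t^{-1}$ are interior points of the image of $\psi$.

\smallskip
{\it Claim}: If $\Omega\subset SU(n)^{m+1}$ has full measure, then $\psi(\Omega)$ contains almost every point of the image of $\psi$.

Indeed, by Sard's theorem almost every point of the image comes from a point at which $\psi$ is a submersion. These points are covered by countably many charts in which $\psi$ is the projection of a product of cubes. In each chart, almost every fibre meets $\Omega$ by Fubini's theorem. This proves the claim.

\smallskip
Let $\Omega_1$ and $\Omega_2$ be the sets of tuples given by Lemma \ref{generic} for $g=\beta$ and $g=\beta t$. By the claim, $\psi(\Omega_1)$ and $t\,\psi(\Omega_2)$ both contain almost every point of a neighbourhood of $1$, so they meet. Thus there are $u_1\in\Psi(\Omega_1)$ and $u_2\in\Psi(\Omega_2)$ such that
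\[
v=u_1(tu_2)^{-1}\equiv1\bmod f .
\]
We have a mild chain from $\beta L_0'$ to $w^k\beta u_1L_0'$, and another from $\beta tL_0'$ to $w^k\beta tu_2L_0'$. The element $\beta v\beta^{-1}$ of $\Gamma$ carries the second to a mild chain from $\beta vtL_0'$ to $w^k\beta u_1L_0'$. We join the two chains at their common end.
\end{proof}

\subsection{The factorisation}

\begin{theorem}\label{cascade}
Every $U\in\Gamma_n$ is a product $P_1\cdots P_rQ_1\cdots Q_s$ of elements of $\Gamma_n$ with $\deg_zP_i\leq3$ and $\deg_wQ_j\leq3$.
\end{theorem}

\begin{proof}
{\it Step 1. There is $\beta\in\cG$ such that $\beta L_0'=UL_0'$, and such that $L_0$ and $\beta L_0$ are joined by a mild chain.}

By Lemma \ref{one}, write $U=z^mV_0DV_1\cdots DV_N$ with $V_i\in SU_n(F)$ for $i<N$. We construct $\beta_0=1,\beta_1,\dots,\beta_N\in\cG$, with each $\beta_iL_0$ mild, as follows.

Given $\beta_i$, there are finitely many $a\in\Delta$ with $\nu_a(\beta_i)=1$. For each of them, Lemma \ref{hecke}(2) gives $A_a\in SL_n(F)$ with $\nu_a(\beta_iA_aD)=0$. By Proposition \ref{approx}(3), choose $\tilde V_i\in SU_n(F)$ close to $A_a$ at each of these points, and close to $V_i$ at $w=0$. Put $\beta_{i+1}=\beta_i\tilde V_iD$. Its jumping number is $0$ at the points just treated, by Lemma \ref{basic}. It is at most $1$ at all other points of $\Delta$, by Lemma \ref{hecke}(1).

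Put $\beta=z^m\beta_NV_N$. The lattices $\beta_iL_0$ form a mild chain from $L_0$ to $z^{-m}\beta L_0$. Multiply it by $z^m$, and precede it by a chain from $L_0$ to $z^mL_0$ consisting of lattices $\diag(z^{m_1},\dots,z^{m_n})L_0$. This gives a mild chain from $L_0$ to $\beta L_0$.

The stabiliser of $L_0'$ in $GL_n(K)$ is open for the valuation at $w=0$. So if the approximations at $w=0$ are good enough, then $\beta L_0'=UL_0'$.

\smallskip
{\it Step 2.} By Proposition \ref{return} there is an element $h=\beta W_1DW_2$ of $\Gamma$. By Remark \ref{onevar}(1), we may multiply $W_2$ on the right by an element of $U_n(S)$ so that $W_2L_0'=L_0'$. Since $D$ also fixes $L_0'$, the same remark gives
\[
hL_0'=\beta W_1L_0'=\beta tL_0'\qquad\text{for some }t\in SU_n(S).
\]
Thus $\beta L_0'$ and $\beta tL_0'$ both lie in $\Gamma L_0'$, and so are mild. Let $v$ be given by Proposition \ref{connect}, and put
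\[
\gamma=(\beta v\beta^{-1})\,h=\beta\,vW_1DW_2\in\Gamma .
\]

\smallskip
{\it Step 3.} The lattice $\gamma L_0=\beta\,vW_1DL_0$ is mild and is adjacent to $\beta L_0$. So by Step 1 it is joined to $L_0$ by a mild chain. By Corollary \ref{chain}, $\gamma$ is a product of elements of $\Gamma$ with $\deg_z\leq3$.

The $w$--lattice $\gamma L_0'=\beta vtL_0'$ is joined to $\beta L_0'=UL_0'$ by a mild chain. By Corollary \ref{chain} with the variables interchanged, $\gamma^{-1}U$ is a product of elements of $\Gamma$ with $\deg_w\leq3$.
\end{proof}

\subsection{Concluding remarks}
\begin{enumerate}
\item The proof of Theorem \ref{free} depends on the building being a tree. It gives no obstruction for three or more channels.
\item We do not know whether, for two channels, the number $3$ in Theorem \ref{cascade} can be lowered to $2$.
\item Theorem \ref{cascade} uses complex coefficients even when $U$ is real, and its proof gives no bound on the number of blocks.
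\end{enumerate}

\end{document}
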